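\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\conn}{conn}
\newcommand{\explode}{\divideontimes}
\newcommand{\dr}{d_{\mathrm r}}
\newcommand{\db}{d_{\mathrm b}}
\newcommand{\dg}{d_{\mathrm g}}

\title{Monochromatic Tree Partitions of Bounded Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Gy\'arf\'as and Pyber proved that the vertices of every $3$-edge-colored complete graph can be partitioned into at most two monochromatic trees. DeBiasio, Kamel, McCourt and Sheats asked whether the two parts can be chosen with bounded diameter. We show that they can: trees of radius at most $3$ suffice.

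We also prove that every $2$-edge-colored graph $G$ can be partitioned into at most $\alpha(G)$ monochromatic trees of radius at most $6$. This strengthens two extensions of K\"onig's Theorem at once. One is the partition theorem of Fujita, Furuya, Gy\'arf\'as and T\'oth, which does not control the diameter. The other is the covering theorem of DeBiasio, Gir\~ao, Haxell and Stein, where the parts may overlap and the diameter bound is quadratic in $\alpha(G)$. The proof applies the topological version of Hall's Theorem to the two colors in turn.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. An \emph{$r$-colored graph} is a graph $G$ in which every edge has one of $r$ colors. We write $\alpha(G)$ for the independence number of $G$, and $N[S]$ for the set of vertices that lie in $S$ or have a neighbor in $S$. A subgraph is \emph{monochromatic} if all its edges have the same color; a single vertex counts as a monochromatic tree. A family of subgraphs \emph{covers} $G$ if every vertex belongs to at least one of them, and it \emph{partitions} $G$ if every vertex belongs to exactly one. A tree has \emph{radius} at most $\rho$ if one of its vertices is within distance $\rho$, in the tree, of all the others.

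Ryser's Conjecture asserts that the vertex cover number of an $r$-partite $r$-uniform hypergraph is at most $r-1$ times its matching number. As Gy\'arf\'as~\cite{gyarfas} observed, this is equivalent to saying that every $r$-colored graph $G$ can be covered by $(r-1)\alpha(G)$ monochromatic trees. The case $r=2$ is K\"onig's Theorem and the case $r=3$ is a theorem of Aharoni~\cite{aharoni}, while a recent preprint~\cite{openai} gives counterexamples for infinitely many large $r$.

The statement has been strengthened in two directions. The first asks for disjoint trees. It was proposed for complete graphs by Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{egp}, and in general by Fujita, Furuya, Gy\'arf\'as and T\'oth~\cite{ffgt}.

\begin{conj}\label{conj:partition}
For $r\geq 2$, every $r$-colored graph $G$ can be partitioned into at most $(r-1)\alpha(G)$ monochromatic trees.
\end{conj}

This was proved for $3$-colored complete graphs in~\cite{egp}, and for all $2$-colored graphs in~\cite{ffgt}. Neither proof bounds the radius of the trees. If one extra tree is allowed, then Haxell and Kohayakawa~\cite{haxellkohayakawa} showed that every sufficiently large $r$-colored complete graph can be partitioned into at most $r$ monochromatic trees of radius at most $2$.

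The second direction, initiated by Mili\'cevi\'c~\cite{milicevic}, lets the trees overlap but bounds their diameter. DeBiasio, Kamel, McCourt and Sheats~\cite{dkms} showed that every $3$-colored complete graph is covered by two monochromatic trees of diameter at most $4$. DeBiasio, Gir\~ao, Haxell and Stein~\cite{dghs} proved that a $2$-colored graph with independence number $\alpha$ is covered by $\alpha$ monochromatic subgraphs of diameter at most $8\alpha^2+12\alpha+6$. Gy\'arf\'as and S\'ark\"ozy~\cite{gyarfassarkozy} obtained diameter $4$ with $\lfloor 3\alpha/2\rfloor$ subgraphs. Pokrovskiy~\cite{pokrovskiy} showed that whenever Ryser's Conjecture holds, it holds with a diameter bound depending on $r$ and $\alpha$, and he asked whether an absolute constant is enough.

Our subject is whether the two strengthenings can be had at the same time. The question was raised in the following form.

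\begin{prob}[{\cite[Problem 6.5]{dkms}}]
Is there a constant $d$ such that every $3$-colored complete graph can be partitioned into at most two monochromatic subgraphs of diameter at most $d$?
\end{prob}

\subsection{Partitions of Bounded Radius}

Our first theorem solves this problem, with $d=6$.

\begin{thm}\label{thm:three}
Every $3$-colored complete graph can be partitioned into at most two monochromatic trees, each of radius at most $3$.
\end{thm}

Our second theorem does the same for the other case of Conjecture~\ref{conj:partition} mentioned above. Its bound on the radius does not depend on the independence number.

\begin{thm}\label{thm:two}
Every $2$-colored graph $G$ can be partitioned into at most $\alpha(G)$ monochromatic trees, each of radius at most $6$.
\end{thm}

Theorem~\ref{thm:two} contains the partition theorem of~\cite{ffgt} for graphs and the covering theorem of~\cite{dghs}. For $r=2$ it answers Pokrovskiy's question even for partitions.

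For three colors and arbitrary independence number we have only a partial result. It concerns covers, and it bounds the radius in two of the three colors.

\begin{thm}\label{thm:cover}
Let the edges of $G$ be colored red, blue and green. Then $G$ can be covered by $a$ red trees together with $b$ blue or green trees of radius at most $12$, where $2a+b\leq 2\alpha(G)$.
\end{thm}

For a color $c$, let $d_c(u,v)$ be the length of a shortest path of color $c$ from $u$ to $v$, or $\infty$ if there is none. The \emph{$c$-ball} with center $v$ and radius $\rho$ is $B_c(v,\rho)=\{u: d_c(u,v)\leq\rho\}$. Two trees of different colors may both need the same vertex in order to stay connected, and this is what makes partitions harder to find than covers. Within a single color there is no such difficulty.

\begin{lem}\label{lem:balls}
The union of $m$ balls of color $c$ and radius $\rho$ can be partitioned into at most $m$ trees of color $c$, each of radius at most $\rho$.
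\end{lem}

\begin{proof}
Let $Y$ be the set of centers. For $j=1,\dots,\rho$, join each vertex at $c$-distance $j$ from $Y$, by an edge of color $c$, to one vertex at $c$-distance $j-1$ from $Y$. This gives a forest on the union of the balls, whose components are rooted at the vertices of $Y$ and have depth at most $\rho$.
\end{proof}

\subsection{Topological Tools}

The \emph{independence complex} of a graph $J$ is the simplicial complex formed by the independent sets of $J$. Let $\conn(J)$ be the largest $k$ for which this complex is $k$-connected. Thus $\conn(J)\geq -2$, with equality exactly when $J$ has no vertices. If $J$ has an isolated vertex, then the complex is a cone and $\conn(J)=\infty$.

Theorems~\ref{thm:two} and~\ref{thm:cover} rely on two known results. The first is the topological version of Hall's Theorem, which originates with Aharoni and Haxell~\cite{aharonihaxell}. For the deficiency form below, see Aharoni and Berger~\cite{aharoniberger} or the appendix of~\cite{hns}. Given sets $V_x$ for $x\in X$ and a subset $S\subseteq X$, we write $V_S=\bigcup_{x\in S}V_x$.

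\begin{thm}\label{thm:hall}
Let $F$ be a graph whose vertex set is partitioned into classes $V_x$, $x\in X$, and let $d\geq 0$ be an integer. If $\conn(F[V_S])\geq |S|-d-2$ for every $S\subseteq X$, then $F$ has an independent set that meets at least $|X|-d$ classes.
\end{thm}

The second is due to Meshulam~\cite{meshulam}, who proved it for homology. We use the homotopical form given by Haxell, Narins and Szab\'o~\cite{hns}, which builds on~\cite{adamaszekbarmak}. For an edge $e$ of $J$, let $J\explode e$ be the graph obtained by removing the two ends of $e$ and all their neighbors.

\begin{thm}\label{thm:meshulam}
For every graph $J$ and every $e\in E(J)$,
\[
\conn(J)\geq\min\{\conn(J-e),\ \conn(J\explode e)+1\}.
\]
\end{thm}

We need it only through two standard consequences. Part (i), combined with Theorem~\ref{thm:hall}, is a form of Haxell's condition for independent transversals~\cite{haxell}. Part (ii) goes back to~\cite{aharonihaxell}.

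\begin{lem}\label{lem:conn}
Let $J$ be a graph.
\begin{enumerate}
\item[(i)] If $\conn(J)\leq m-2$ for an integer $m$, then $J$ has a set of at most $m$ edges such that every vertex of $J$ is adjacent to an end of one of them.
\item[(ii)] If $M$ is an independent set of $J$ and every vertex has at most two neighbors in $M$, then $\conn(J)\geq |M|/2-2$.
\end{enumerate}
\end{lem}

\subsection{The Structure of the Paper}

Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}; there the classical form of Hall's Theorem is enough. Section~\ref{sec:two} contains the proof of Theorem~\ref{thm:two}, from which we deduce Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. Section~\ref{sec:remarks} discusses sharpness and what remains open. The Appendix supplies a proof of Lemma~\ref{lem:conn}.

\section{Complete Graphs with Three Colors}\label{sec:three}

The colors in this section are red, blue and green, with distances $\dr$, $\db$ and $\dg$. Unless two small balls of one color cover the graph, we will find five vertices from which a partition can be grown in two ways: with a red and a green tree, or with a red and a blue tree. Either attempt may miss some vertices. However, the vertices missed by one attempt can be placed in whichever tree we like in the other. We first show that this freedom is enough to complete one of the two attempts.

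\subsection{A Lemma on Complete Bipartite Graphs}

\begin{defn}
Consider a $3$-colored complete bipartite graph with classes $X$ and $Z$, either of which may be empty. A labeling $\varphi\colon Z\to\{\text{red},\text{green}\}$ \emph{serves} $x\in X$ if for some $z\in Z$ the edge $xz$ has color $\varphi(z)$. A labeling $\psi\colon X\to\{\text{red},\text{blue}\}$ \emph{serves} $z\in Z$ if for some $x\in X$ the edge $xz$ has color $\psi(x)$. A subset of $X$ or of $Z$ is \emph{servable} if a single such labeling serves all its elements.
\end{defn}

\begin{lem}[Labeling Lemma]\label{lem:labeling}
At least one of $X$ and $Z$ is servable.
\end{lem}

\begin{proof}
For $A\subseteq X$, let $\Gamma(A)$ be the set of vertices of $Z$ joined to $A$ by a non-blue edge. For $C\subseteq Z$, let $\Gamma(C)$ be the set of vertices of $X$ joined to $C$ by a non-green edge. Whether a labeling serves a set $Y$ depends only on its values on $\Gamma(Y)$. The whole setting is symmetric under exchanging $X$ with $Z$ and blue with green.

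Suppose that the lemma fails, and let $A\subseteq X$ and $C\subseteq Z$ be inclusion-minimal sets that are not servable. The next claim is an instance of Tarsi's Lemma on minimal unsatisfiable formulas (see~\cite{aharonilinial}).

\begin{claim}
We have $|\Gamma(A)|<|A|$ and $|\Gamma(C)|<|C|$.
\end{claim}

\begin{proof}
By symmetry we need only consider $A$. A matching of non-blue edges serves the vertices of $X$ that it covers, if each of its vertices in $Z$ is labeled with the color of its matching edge. So no such matching covers $A$. By Hall's Theorem some $Y\subseteq A$ satisfies $|\Gamma(Y)|<|Y|$. Take $Y$ maximal, and suppose that $Y\neq A$. By maximality, every $T\subseteq A\setminus Y$ satisfies $|\Gamma(T)\setminus\Gamma(Y)|\geq|T|$. Hence $A\setminus Y$ can be matched into $Z\setminus\Gamma(Y)$ by non-blue edges, and so it can be served by labels outside $\Gamma(Y)$. By the minimality of $A$, the set $Y$ can be served by labels on $\Gamma(Y)$. Together these labels serve $A$, a contradiction. Thus $Y=A$.
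\end{proof}

An edge between $A\setminus\Gamma(C)$ and $C\setminus\Gamma(A)$ would have to be both green and blue. So one of these two sets is empty, and by symmetry we may assume that $A\subseteq\Gamma(C)$.

For $Y\subseteq A$, let $D(Y)$ be the set of vertices of $\Gamma(A)$ joined to $Y$ by a non-green edge. The claim gives $|D(A)|<|A|$. Let $Y\subseteq A$ be minimal with $|D(Y)|<|Y|$, and fix $x_0\in Y$. By Hall's Theorem, $Y\setminus\{x_0\}$ can be matched into $D(Y)$ by non-green edges. Since $|D(Y)|\leq|Y|-1$, this matching covers $D(Y)$. Label each vertex of $Y\setminus\{x_0\}$ with the color of its matching edge, and label $x_0$ blue. The matching serves $D(Y)$. The vertex $x_0$ serves $Z\setminus\Gamma(A)$, because all edges from $A$ to that set are blue.

It remains to serve $C'=(C\cap\Gamma(A))\setminus D(Y)$. All edges between $Y$ and $C'$ are green, so $\Gamma(C')\cap Y=\emptyset$. As $x_0\in Y\cap\Gamma(C)$, it follows that $C'\neq C$. By the minimality of $C$, the set $C'$ can be served by labels on $\Gamma(C')$, and these do not interfere with the labels on $Y$. Hence $C$ is servable, a contradiction.
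\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Let $K$ be a $3$-colored complete graph. If two balls of the same color and radius $3$ cover $K$, then Lemma~\ref{lem:balls} gives the required partition. For the rest of the section we may therefore assume the following.
\begin{quote}
$(*)$\quad For every color $c$ and all vertices $u,v$, not necessarily distinct, there is a vertex $w$ with $d_c(w,u)\geq4$ and $d_c(w,v)\geq4$.
\end{quote}

\begin{lem}\label{lem:five}
There are distinct vertices $p,q_1,q_2,s_1,s_2$ such that
\begin{enumerate}
\item[(i)] $pq_1$ and $pq_2$ are green, while $ps_1$ and $ps_2$ are blue;
\item[(ii)] $q_1s_1$ is red, and each of $q_2,s_2$ has a red edge to $\{q_1,s_1\}$;
\item[(iii)] $\db(q_2,p)\geq4$, $\db(q_2,q_1)\geq4$ and $\dr(q_2,p)\geq3$;
\item[(iv)] $\dg(s_2,p)\geq4$, $\dg(s_2,s_1)\geq4$ and $\dr(s_2,p)\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
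Every choice below is possible by $(*)$. Take $u,u'$ with $\dr(u,u')\geq4$, so that no vertex has red edges to both. Choose $q_1$ at blue distance at least $4$ from $u$ and $u'$, and $s_1$ at green distance at least $4$ from $u$ and $u'$. Then $q_1$ has a green edge to $\{u,u'\}$, and $s_1$ has a blue edge to $\{u,u'\}$. By the triangle inequality,
\begin{equation}\label{eq:qs}
\db(q_1,s_1)\geq3\qquad\text{and}\qquad\dg(q_1,s_1)\geq3.
\end{equation}
In particular $q_1\neq s_1$, and the edge $q_1s_1$ is red.

Choose $p$ at red distance at least $4$ from $q_1$ and $s_1$. The edges $pq_1$ and $ps_1$ are not red, and by \eqref{eq:qs} their colors differ. If $pq_1$ were blue and $ps_1$ green, then $p$ would be at distance at least $3$ from $u$ and $u'$ in both blue and green. It would then have red edges to both $u$ and $u'$, which is impossible. So $pq_1$ is green and $ps_1$ is blue.

Choose $q_2$ at blue distance at least $4$ from $p$ and $q_1$. Since $ps_1$ is blue, we also have $\db(q_2,s_1)\geq3$. Hence $q_2\notin\{p,q_1,s_1\}$, and none of its edges to these three vertices is blue. By \eqref{eq:qs}, the edges $q_2q_1$ and $q_2s_1$ are not both green, so one of them is red. The choice of $p$ now gives $\dr(q_2,p)\geq3$, and therefore $pq_2$ is green.

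Finally choose $s_2$ at green distance at least $4$ from $p$ and $s_1$. The same argument, with blue and green exchanged, shows that $s_2\notin\{p,q_1,s_1\}$, that $s_2$ has a red edge to $\{q_1,s_1\}$, that $\dr(s_2,p)\geq3$, and that $ps_2$ is blue. The last fact also shows that $s_2\neq q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take the vertices given by Lemma~\ref{lem:five}, and let $W$ be the set of all other vertices. By (ii), each of $\{q_1,s_1,s_2\}$ and $\{q_1,s_1,q_2\}$ is the vertex set of a red path. Define
\begin{align*}
X&=\{w\in W: w\text{ has no green edge to }\{p,q_2\}\\
&\hspace{6.5em}\text{and no red edge to }\{q_1,s_1,s_2\}\},\\
Z&=\{w\in W: w\text{ has no blue edge to }\{p,s_2\}\\
&\hspace{6.5em}\text{and no red edge to }\{q_1,s_1,q_2\}\}.
\end{align*}
The configuration is symmetric under exchanging blue with green, $q_i$ with $s_i$, and $X$ with $Z$.

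\begin{claim}
If $x\in X$, then $xq_2$ is red and $xp$ is blue. If $z\in Z$, then $zs_2$ is red and $zp$ is green.
\end{claim}

\begin{proof}
The edges $xs_1$ and $xs_2$ are not red, and by (iv) they are not both green. So one of them is blue, and (i) gives $\db(x,p)\leq2$. Since $\db(q_2,p)\geq4$, the edge $xq_2$ is not blue. It is not green either, so it is red. Since $\dr(q_2,p)\geq3$, the edge $xp$ is not red. It is not green either, so it is blue. The statement about $Z$ follows by symmetry.
\end{proof}

In particular $X$ and $Z$ are disjoint. Apply Lemma~\ref{lem:labeling} to the edges between them. By symmetry we may assume that some labeling $\varphi\colon Z\to\{\text{red},\text{green}\}$ serves $X$.

Start a green tree with the edge $pq_2$, and a red tree with a red path on $\{q_1,s_1,s_2\}$. Add the vertices of $W$ in three steps.
\begin{enumerate}
\item[(1)] Attach each vertex of $W\setminus(X\cup Z)$ by a green edge to $\{p,q_2\}$ or by a red edge to $\{q_1,s_1,s_2\}$. Such an edge exists because the vertex is not in $X$.
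\item[(2)] Attach each $z\in Z$ by the red edge $zs_2$ if $\varphi(z)$ is red, and by the green edge $zp$ if $\varphi(z)$ is green.
\item[(3)] Attach each $x\in X$ to a vertex $z\in Z$ for which $xz$ has color $\varphi(z)$.
\end{enumerate}
The result is a partition of $K$ into a green tree and a red tree. In the green tree every vertex is within distance $2$ of $p$. In the red tree every vertex is within distance $3$ of the middle vertex of the initial path.
\end{proof}

\section{Arbitrary Graphs with Two Colors}\label{sec:two}

Throughout this section $G$ is a $2$-colored graph. We prove Theorem~\ref{thm:two} by repeatedly removing a union of balls of one color, in such a way that the independence number drops by at least the number of balls.

\begin{defn}
A nonempty independent set $S$ of $G$ is \emph{reducible} if $N[S]$ is contained in the union of at most $|S|$ balls of radius $6$, all of the same color. A set of vertices is \emph{$c$-scattered} if any two of its elements are at $c$-distance at least $4$.
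\end{defn}

\subsection{Enlarging a Scattered Set}

If there is no reducible set, we will enlarge an independent set by adding one vertex and then moving each vertex at most one step. Moves in color $c$ may bring the vertices closer together in that color, so repeating them would eventually destroy any fixed separation. To avoid this, we choose the moves so that they restore full separation in the other color. The colors then exchange roles, and the losses do not accumulate.

\begin{lem}[Switching Lemma]\label{lem:switching}
Suppose that $G$ has no reducible set, and let $c$ and $c'$ be the two colors, in either order. If $I$ is a nonempty $c$-scattered independent set, then $G$ has a $c'$-scattered independent set of size $|I|+1$.
\end{lem}

\begin{proof}
Since $I$ is not reducible, the $c$-balls of radius $3$ centered in $I$ do not cover $G$. Let $v$ be a vertex outside them. Then $X=I\cup\{v\}$ is $c$-scattered, although it need not be independent. For $x\in X$ put $V_x=B_c(x,1)$. These sets are pairwise disjoint, and no edge of color $c$ joins two of them.

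Let $F$ be the graph on $V_X$ in which distinct vertices $u,w$ are adjacent if $d_{c'}(u,w)\leq3$, the distance being measured in $G$. An independent set of $F$ with one vertex in each $V_x$ is $c'$-scattered and spans no edge of $G$ of either color. So it is enough to find such a set.

Suppose that there is none. By Theorem~\ref{thm:hall} with $d=0$, some $S\subseteq X$ satisfies
\[
\conn(F[V_S])\leq|S|-3.
\]
The left side is at least $-2$, so $S\neq\emptyset$. Then $V_S\neq\emptyset$, so the left side is at least $-1$ and $|S|\geq2$. By Lemma~\ref{lem:conn}(i) there are edges $u_1w_1,\dots,u_mw_m$ of $F$, with $m\leq|S|-1$, such that every vertex of $V_S$ is within $c'$-distance $3$ of some $u_j$ or $w_j$. Since $d_{c'}(u_j,w_j)\leq3$, some vertex $y_j$ of $G$ is within $c'$-distance $2$ of both $u_j$ and $w_j$. Hence
\begin{equation}\label{eq:cells}
V_S\subseteq\bigcup_{j=1}^m B_{c'}(y_j,5).
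\end{equation}

Now let $S'=S\setminus\{v\}$. This is a nonempty subset of $I$, so it is independent, and $|S'|\geq|S|-1\geq m$. The vertices of $S'$ and their neighbors in color $c$ lie in $V_S$. Their neighbors in color $c'$ are within $c'$-distance $1$ of $V_S$. By \eqref{eq:cells},
\[
N[S']\subseteq\bigcup_{j=1}^m B_{c'}(y_j,6).
\]
Thus $S'$ is reducible, contrary to our assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
We use induction on the number of vertices, the graph with no vertices being trivial. A single vertex is an independent set that is scattered in both colors. If $G$ had no reducible set, then repeated use of Lemma~\ref{lem:switching}, with the colors alternating, would give arbitrarily large independent sets. So $G$ has a reducible set $S$.

Let $U\supseteq N[S]$ be a union of at most $|S|$ balls of radius $6$ and of one color. By Lemma~\ref{lem:balls}, the set $U$ can be partitioned into at most $|S|$ monochromatic trees of radius at most $6$. Every independent set of $G-U$ stays independent when $S$ is added to it, so $\alpha(G-U)\leq\alpha(G)-|S|$. By induction, $G-U$ can be partitioned into at most $\alpha(G)-|S|$ monochromatic trees of radius at most $6$. The two families together form the required partition.
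\end{proof}

\section{Covers with Three Colors}\label{sec:cover}

Aharoni's proof~\cite{aharoni}, in the formulation of~\cite{hns}, combines Theorem~\ref{thm:hall} with K\"onig's Theorem. We follow the same scheme, with Theorem~\ref{thm:two} in place of K\"onig's Theorem. Let $G$ be colored red, blue and green, and let $F$ be the spanning subgraph formed by the blue and green edges. For $U\subseteq V(G)$, let $\beta(U)$ be the least number of blue or green balls of radius $12$ whose union contains $U$.

\begin{lem}\label{lem:beta}
For every $U\subseteq V(G)$ we have $\conn(F[U])\geq\beta(U)/2-2$.
\end{lem}

\begin{proof}
Define a $2$-colored graph $H$ on $U$ as follows. Join distinct vertices $u,w$ in blue if $\db(u,w)\leq2$, and otherwise join them in green if $\dg(u,w)\leq2$. A monochromatic tree of radius at most $6$ in $H$ lies in a ball of radius $12$ of the same color in $G$. So by Theorem~\ref{thm:two}, the graph $H$ has an independent set $M$ with $|M|\geq\beta(U)$. This set is independent in $F$, and every vertex has at most one blue neighbor and at most one green neighbor in $M$. Now apply Lemma~\ref{lem:conn}(ii).
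\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Write $\alpha=\alpha(G)$, and let $V_x$, $x\in X$, be the vertex sets of the red components of $G$, including those with one vertex. If $|X|\leq\alpha$, take a spanning red tree in each component. Otherwise let $d=|X|-\alpha-1\geq0$. An independent set of $F$ with at most one vertex in each $V_x$ is independent in $G$, so no independent set of $F$ meets $|X|-d=\alpha+1$ classes. By Theorem~\ref{thm:hall} there is a set $S\subseteq X$ with
\[
\conn(F[V_S])\leq|S|-d-3=\alpha-a-2,\qquad\text{where }a=|X\setminus S|.
\]
Lemma~\ref{lem:beta} then gives $2a+\beta(V_S)\leq2\alpha$. Cover $V(G)\setminus V_S$ by spanning trees of its $a$ red components, and cover $V_S$ by breadth-first search trees of $\beta(V_S)$ blue or green balls of radius $12$.
\end{proof}

\section{Remarks and Open Problems}\label{sec:remarks}

The numbers of trees in Theorems~\ref{thm:three} and~\ref{thm:two} are best possible, as shown by a proper $3$-edge-coloring of $K_4$ and by a disjoint union of cliques. Neither theorem holds with radius $1$, since with high probability a random $2$-coloring of a large complete graph cannot be covered by two monochromatic stars. So the optimal radius in Theorem~\ref{thm:three} is $2$ or $3$, and in Theorem~\ref{thm:two} it lies between $2$ and $6$. We have not determined either value.

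For three colors and $\alpha(G)\geq2$ we do not prove Conjecture~\ref{conj:partition}, even without a bound on the radius. The argument of Section~\ref{sec:cover} loses disjointness when the edges of $H$ are replaced by paths of $G$.

We also do not know whether the red trees in Theorem~\ref{thm:cover} can be given an absolutely bounded radius, with at most $2\alpha(G)$ trees in total. This would answer Pokrovskiy's question for $r=3$. Our proof needs classes that contain all the vertices and have no red edges between them, and so it cannot split a red component of large diameter.

\section{Appendix}

We derive Lemma~\ref{lem:conn} from Theorem~\ref{thm:meshulam}. Both parts use induction on $|E(J)|$.

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
(i) The hypothesis implies $m\geq0$, so if $J$ has no vertices we may take no edges. Otherwise $J$ has an edge $e$, because $\conn(J)$ is finite. By Theorem~\ref{thm:meshulam}, either $\conn(J-e)\leq m-2$ or $\conn(J\explode e)\leq m-3$. In the first case, the edges given by induction for $J-e$ also work for $J$. In the second case, induction gives at most $m-1$ edges for $J\explode e$, and we add $e$ to them. Every vertex outside $J\explode e$ is adjacent to an end of $e$.

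(ii) There is nothing to prove if $M$ is empty or contains an isolated vertex of $J$. Otherwise let $e=uw$ be an edge with $u\in M$. Induction gives $\conn(J-e)\geq|M|/2-2$. Since $M$ is independent, the only vertices of $M$ missing from $J\explode e$ are the neighbors of $w$ in $M$, and there are at most two of these. So induction also gives $\conn(J\explode e)\geq(|M|-2)/2-2$. Theorem~\ref{thm:meshulam} now yields $\conn(J)\geq|M|/2-2$.
\end{proof}

\end{document}
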